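# Nonlinear well-posedness of the Z4c initial boundary value problem in the moving puncture gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct constraint preserving, absorbing boundary conditions of every order for the Z4c formulation coupled to the moving puncture family of gauges. We prove that the resulting nonlinear initial boundary value problem is well-posed locally in time. No symmetry or smallness is assumed, the boundary stays at fixed coordinates, the shift may have a normal component, and characteristic speeds may cross. For the standard puncture gauge the only interior hypothesis is strong hyperbolicity. We also show that the conditions originally proposed for Z4c are ill-posed in three dimensions when the shift points outward.

## I. Introduction

A free evolution of the Einstein equations on a bounded domain needs boundary conditions (BCs) that preserve the constraints, let radiation escape, and give a well-posed initial boundary value problem (IBVP). Such conditions are known for a tetrad formulation [1] and for harmonic coordinates [2,3]. Other boundary data have recently been classified at the linear level in a modified harmonic gauge [4].

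Many simulations instead use BSSN or a conformal version of Z4 [5–7] with the moving puncture gauge. These systems are not symmetric hyperbolic [8], so the usual energy method is unavailable. Beyer and Sarbach [9] treated nonlinear BSSN with a prescribed shift and BCs that do not preserve the constraints. Núñez and Sarbach [10] gave constraint preserving conditions for a live shift tangent to the boundary. They proved well-posedness for the linearization about flat space and conjectured it for the nonlinear system.

For Z4c, Ruiz, Hilditch and Bernuzzi [11] proposed a hierarchy of high order BCs. With frozen coefficients, they established boundary stability for the constraint subsystem and analyzed a spherical reduction with a special shift condition. Related conditions were used for compact binaries in [12].

The strongest result known to us is that of Hilditch and Ruiz [13]. It concerns a modification of Z4c, again with frozen coefficients. For the puncture gauge it uses fifth order BCs and a boundary that moves with the normal observers. Well-posedness is deduced when the speeds have constant multiplicity, and the nonlinear statement is left as an expectation.

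Here we prove the nonlinear statement for Z4c itself, without these restrictions. We keep the constraint and lapse conditions of [11] and make two changes:

- The condition on the normal shift is replaced by one on the conformal factor.
- Tangential derivatives are added to the conditions on the tangential shift and the metric.

The uniform Kreiss–Lopatinskii condition can then be checked by hand, in a cascade like that of Kreiss and Winicour [2].

Section II gives the equations and the BCs, and Sec. III prepares the analysis. Section IV proves the ill-posedness result and the main theorem. Section V treats absorption, and Sec. VI concludes. The appendix passes from the linear theory to quasilinear problems with high order BCs.

## II. The Z4c formulation

### A. Evolution equations and constraints

Let $\Sigma\subset\mathbb R^3$ be a compact domain with smooth boundary. Put $\mathcal M=[0,T]\times\Sigma$ and $\mathcal T=[0,T]\times\partial\Sigma$. The vacuum equations are

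$$
\begin{aligned}
(\partial_t-\mathcal L_\beta)\gamma_{ij}&=-2\alpha K_{ij},\\
(\partial_t-\mathcal L_\beta)K_{ij}&=-D_iD_j\alpha+\alpha\big[R_{ij}-2K_{ik}K^k{}_j+KK_{ij}+2D_{(i}Z_{j)}+N_{ij}\big],\\
(\partial_t-\mathcal L_\beta)\Theta&=\alpha\big[\tfrac12H+D^iZ_i+N\big],\\
(\partial_t-\mathcal L_\beta)Z_i&=\alpha\big[M_i+D_i\Theta+N_i\big],
\end{aligned}\tag{1}
$$

where $H=R-K_{ij}K^{ij}+K^2$ and $M_i=D^jK_{ij}-D_iK$.

The terms $N,N_i,N_{ij}$ are any smooth functions of $x$, the fields, and the first spatial derivatives of $(\alpha,\beta^i,\gamma_{ij})$ that vanish when $\mathcal C=(\Theta,Z_i)$ does. This covers Z4c [6] and CCZ4 [7], with or without damping, provided their algebraic constraints are enforced.

Write $\partial_0=\alpha^{-1}(\partial_t-\beta^i\partial_i)$. The Bianchi identities give

$$
\partial_0H=-2D^iM_i+\dots,\qquad \partial_0M_i=-\tfrac12D_iH+D^jD_jZ_i-D_iD^jZ_j+\dots
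$$

Along a smooth solution the omitted terms are linear and homogeneous in $H,M_i,\mathcal C,\partial\mathcal C$. By (1), $H$ and $M_i$ are themselves linear and homogeneous in $\mathcal C,\partial\mathcal C$. Differentiating the last two equations of (1) therefore gives

$$
(\partial_0^2-\gamma^{ij}\partial_i\partial_j)\,\mathcal C=E_1\,\partial\mathcal C+E_0\,\mathcal C\tag{2}
$$

with smooth coefficients $E_0,E_1$.

### B. Puncture gauge conditions

Define $\chi=(\det\gamma)^{-1/3}$, $\hat K=K-2\Theta$ and

$$
\chi\tilde\Gamma^i=2Z^i+\gamma^{ij}\gamma^{kl}\big(\partial_l\gamma_{jk}-\tfrac13\partial_j\gamma_{kl}\big).
$$

We use the gauge family of [11], with $\mu_S$ and $\epsilon_\chi$ rescaled:

$$
\begin{aligned}
\partial_0\ln\alpha&=-\mu_L\hat K,\\
\partial_0\beta^i&=\alpha\big[\mu_S\chi\tilde\Gamma^i+\epsilon_\chi D^i\ln\chi-\epsilon_\alpha D^i\ln\alpha\big]-\eta\beta^i/\alpha .
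\end{aligned}\tag{3}
$$

The parameters are smooth functions of $(x,\alpha,\chi)$. Set $\mu_\chi=\frac23(2\mu_S-\epsilon_\chi)$. Near the values taken by the initial data we assume:

**(H)** The functions $\mu_L,\mu_S,\mu_\chi$ are positive, and there are smooth $c_1,c_2$ with
$$
\epsilon_\alpha-1=c_1(\mu_L-\mu_\chi),\qquad 1-\mu_S=c_2(1-\mu_\chi).
$$

The standard puncture gauge has $\mu_L=2/\alpha$, $\epsilon_\alpha=\epsilon_\chi=0$ and $\mu_S=\mu_0/(\alpha^2\chi)$ with constant $\mu_0>0$. In that case (H) says only that $\frac43\mu_S\neq1,\mu_L$. For $\mu_0=1$ this holds, for example, for all data near flat space.

### C. Fully second order form

Let $u=(\alpha,\beta^i,\gamma_{ij})$. Equation (3) and the first equation of (1) give an invertible affine relation between $\partial_tu$ and $(K_{ij},\Theta,Z_i)$. The system is therefore equivalent to ten equations

$$
\partial_t^2u=G^{ij}(x,u)\partial_i\partial_ju+G^i(x,u)\partial_i\partial_tu+F(x,u,\partial u).\tag{4}
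$$

### D. High order absorbing constraint preserving boundary conditions

Let $s^i$ be the outward $\gamma$-unit normal to $\partial\Sigma$. Indices $A,B$ are tangential, and TF denotes the trace-free part with respect to the induced metric. The normal shift is $v=s_i\beta^i/\alpha$. We assume that initially, on $\partial\Sigma$,

$$
|v|<c_{\min}:=\min\{1,\sqrt{\mu_L},\sqrt{\mu_S},\sqrt{\mu_\chi}\}.\tag{5}
$$

This says that the boundary is noncharacteristic and that ten fields enter the domain.

Following Bayliss and Turkel, and Higdon [14], we use products of Sommerfeld operators. For an integer $L\ge0$ let

$$
\ell_\nu=\partial_0+\sqrt\nu\,\partial_s,\qquad \mathcal P_\mu=\ell_{\nu_1}\cdots\ell_{\nu_L}.
$$

The $\nu_j(x,\alpha,\chi)$ are smooth positive functions that initially satisfy

$$
v<\sqrt{\nu_j},\qquad v\sqrt{\nu_j}<\mu .\tag{6}
$$

The *standard choice* $\nu_j=\mu$ is always allowed, by (5). With $\hat=$ denoting equality on $\mathcal T$, our conditions are

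$$
\mathcal P_1\Theta\ \hat=\ g_\Theta,\qquad \mathcal P_1Z_i\ \hat=\ g_i,\tag{7a}
$$
$$
\mathcal P_{\mu_L}\ell_{\mu_L}\ln\alpha\ \hat=\ g_\alpha,\tag{7b}
$$
$$
\mathcal P_{\mu_\chi}\Big[\ell_{\mu_\chi}\ln\chi-\tfrac23c_1\ell_{\mu_\chi}\ln\alpha-\tfrac43c_2(1-\sqrt{\mu_\chi})\Theta\Big]\ \hat=\ g_\chi,\tag{7c}
$$
$$
\mathcal P_{\mu_S}\Big[\ell_{\mu_S}\beta_A-\tfrac12\sqrt{\mu_S}\,\partial_A\beta_s\Big]\ \hat=\ g^\beta_A,\tag{7d}
$$
$$
\mathcal P_1\Big[\ell_1\gamma_{AB}-\tfrac34\partial_{(A}\gamma_{B)s}\Big]^{\rm TF}\ \hat=\ g_{AB}^{\rm TF}.\tag{7e}
$$

Derivatives act on $\ln\alpha$, $\ln\chi$, $\Theta$ and the Cartesian components $\beta^i,\gamma_{ij},Z_i$. All coefficients, projections and lowering of indices are applied afterwards. The datum $g_{AB}$ is trace-free for the Euclidean metric on $\partial\Sigma$. The map $g_{AB}\mapsto g^{\rm TF}_{AB}$ is then invertible, so the data $g$ lie in a fixed bundle of rank ten.

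Condition (7e) will require $v<1/3$. For $L\ge1$ this restriction disappears if (7e) is replaced by

$$
\mathcal P_1'\Big[\ell_1^2\gamma_{AB}-\tfrac12(1-J)\ell_1\partial_{(A}\gamma_{B)s}-\tfrac14(1+J)\partial_A\partial_B\gamma_{ss}\Big]^{\rm TF}\ \hat=\ g_{AB}^{\rm TF}.\tag{8}
$$

Here $\mathcal P_1'$ has $L-1$ factors, and $(JS)_{AB}=\epsilon_A{}^CS^{\rm TF}_{CB}$, with $\epsilon_{AB}$ the area form of $\partial\Sigma$. Unlike (7e), this condition is not invariant under reflections.

Terms with at most $L$ derivatives of $u$, such as those produced by the factors $r^2$ in [11], may be added to any condition. In (7a) they must be linear and homogeneous in $\mathcal C$ and its derivatives.

## III. Analytical setup

### A. Frozen coefficient system

We linearize, keep the principal part and freeze the coefficients at a point. A linear change of coordinates gives $\alpha=1$ and $\gamma_{ij}=\delta_{ij}$ there. Denote the perturbation by $w=(a,b_i,h_{ij})$, and put

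$$
\phi=\delta\ln\chi=-\tfrac13h_{kk},\qquad \Gamma_i=2Z_i+\partial^jh_{ij}+\partial_i\phi .
$$

The equations become

$$
\begin{aligned}
\partial_0a&=-\mu_L\hat K,\\
\partial_0b_i&=\mu_S\Gamma_i+\partial_i(\epsilon_\chi\phi-\epsilon_\alpha a),\\
\partial_0h_{ij}&=-2K_{ij}+2\partial_{(i}b_{j)},\\
\partial_0K_{ij}&=-\tfrac12\Delta h_{ij}+\partial_{(i}\Gamma_{j)}+\partial_i\partial_j(\tfrac12\phi-a),\\
\partial_0\Theta&=\Delta\phi+\tfrac12\partial^i\Gamma_i,\\
\partial_0\Gamma_i&=\Delta b_i+\partial_i\big(\tfrac13\partial^jb_j-\tfrac43\hat K-\tfrac23\Theta\big).
\end{aligned}\tag{9}
$$

Taking traces gives

$$
\partial_0\hat K=-\Delta a,\qquad \partial_0\phi=\tfrac23(\hat K+2\Theta-\partial^ib_i).\tag{10}
$$

Let $\Box_\mu=\partial_0^2-\mu\Delta$. One more time derivative yields the cascade

$$
\begin{aligned}
\Box_1\Theta&=0,\qquad\Box_1Z_i=0,\qquad \Box_{\mu_L}a=0,\\
\Box_{\mu_\chi}\phi&=\tfrac23(\epsilon_\alpha-1)\Delta a+\tfrac43(1-\mu_S)\partial_0\Theta,\\
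\Box_{\mu_S}b_i&=\partial_i\partial_0\big[(\mu_S/\mu_L-\epsilon_\alpha)a+(\epsilon_\chi-\tfrac12\mu_S)\phi\big],\\
\Box_1h_{ij}&=\partial_i\partial_j(2a-\phi)+2\partial_0\partial_{(i}b_{j)}-2\partial_{(i}\Gamma_{j)} .
\end{aligned}\tag{11}
$$

By (9), $\Gamma_i$ is a combination of derivatives of $a,\phi,b_i$. Each right-hand side thus involves only fields from earlier lines. The conformal factor comes before the shift, which is the reason for (7c).

### B. Characteristic variables

Characteristic variables were given in [6,11]. We need a version that stays regular when speeds cross. Consider fields that depend only on $t$ and $e\cdot x$, with $|e|=1$. In this subsection a prime denotes $\partial_e$, and $A,B$ are orthogonal to $e$. Put $\Pi=\phi'+\frac12\Gamma_e$.

By (9)–(11) and (H), each of the following ten pairs obeys $\partial_0P=\mu Q'$ and $\partial_0Q=P'$.

| $\mu$ | $P$ | $Q$ | number |
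|---|---|---|---|
| $\mu_L$ | $\partial_0a$ | $a'$ | 1 |
| $\mu_S$ | $\partial_0b_A$ | $b_A'$ | 2 |
| $1$ | $\partial_0h_{AB}$ | $h_{AB}'$ | 3 |
| $1$ | $K_{eA}$ | $Z_A$ | 2 |
| $1$ | $\Theta$ | $\Pi$ | 1 |
| $\mu_\chi$ | $\partial_0\phi-\frac23c_1\partial_0a-\frac43c_2\Theta$ | $\phi'-\frac23c_1a'-\frac43c_2\Pi$ | 1 |

These twenty quantities determine $(\partial_0w,w')$. They give directly the derivatives of $a,b_A,h_{AB},\phi$, and hence those of $h_{ee}$. Then $\Theta$ gives $b_e'$, $\Pi$ gives $\partial_0b_e$, and $(K_{eA},Z_A)$ give the derivatives of $h_{eA}$.

The variables $P\pm\sqrt\mu\,Q$ therefore diagonalize the principal symbol, with speeds $\pm\sqrt\mu$ relative to $\partial_0$. The diagonalization is smooth in $(x,u)$ and locally analytic in $e$.

In the standard puncture gauge, failure of (H) makes the forcing of $\phi$ in (11) resonant, and the symbol has a Jordan block. There (H) is equivalent to strong hyperbolicity (see also [15]).

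### C. First order reduction

By (5) there is a smooth vector field $m^i$ on $\Sigma$ with $|m|_\gamma<c_{\min}$ everywhere and $s_im^i>v$ on $\partial\Sigma$. Evaluate $X=\alpha(\partial_0+m^i\partial_i)$ on the initial data and extend it independently of $t$. It points out of the domain on $\mathcal T$. For $u$ near the initial data it lies inside every characteristic cone.

Introduce a one-form $p$ in place of $du$, and evolve the fifty variables $U=(u,p)$ by

$$
Xu=p(X),\qquad \iota_Xdp=0,\qquad \partial_tp_t=G^{ij}\partial_ip_j+G^i\partial_ip_t+F(x,u,p).\tag{12}
$$

Choosing the speed of the reduction constraints is a familiar device [16]. Cartan's formula gives $\mathcal L_X(p-du)=0$. Past directed integral curves of $X$ stay in $\mathcal M$ until they reach $t=0$. Hence $p=du$ if this holds initially, and (12) is equivalent to (4) with no additional BCs.

The twenty eigenvectors of Sec. III B give eigenvectors $(0,dw)$ of (12). For a real covector $\xi\neq0$ with $\xi(X)=0$, the symbol of (12) imposes at most twenty conditions, so its kernel has dimension at least thirty. Such a covector lies on no characteristic cone of (4). The remaining eigenvalue is therefore separated from the others and semisimple of multiplicity thirty.

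We conclude that (12) has real eigenvalues and a basis of eigenvectors, both smooth in $(x,U)$ and locally analytic in the wave vector. The boundary is noncharacteristic. These are hypotheses (A1) and (A2) of the appendix.

### D. Laplace–Fourier modes

At a boundary point take the half-space $x^s<0$. Remove the tangential shift by a Galilean transformation, so that $\partial_0=\partial_t-v\partial_s$. After a rotation we may consider solutions proportional to $e^{\tau t+i\omega y}$, with $\operatorname{Re}\tau\ge0$ and $|\tau|^2+\omega^2=1$.

For $\operatorname{Re}\tau>0$, a *mode* is such a solution that decays as $x^s\to-\infty$. For $\operatorname{Re}\tau=0$ it is a limit of these.

In the frozen version of (12), both $\delta u$ and $d\,\delta p$ are transported outward along $X$, so they vanish for a mode. The modes of (12) are therefore $(0,dw)$, with $w$ a mode of (9). By (5) they form a ten dimensional space. The *uniform Kreiss–Lopatinskii (UKL) condition* requires that no nonzero mode satisfy the principal part of the homogeneous BCs.

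A function $e^{\tau t+\lambda x^s+i\omega y}$ is annihilated by $\Box_\mu$ when

$$
\sigma^2=\mu(\lambda^2-\omega^2),\qquad \sigma=\tau-v\lambda .\tag{13}
$$

The roots are

$$
\lambda_\mu^\pm=\frac{-v\tau\pm\sqrt\mu\,R_\mu}{\mu-v^2},\qquad R_\mu=\sqrt{\tau^2+(\mu-v^2)\omega^2}.
$$

We take $\operatorname{Re}R_\mu>0$ for $\operatorname{Re}\tau>0$ and extend by continuity. For $\operatorname{Re}\tau>0$ no root is imaginary, and setting $\omega=0$ shows that $\pm\operatorname{Re}\lambda_\mu^\pm>0$. Since $\operatorname{Im}R_\mu^2=\operatorname{Im}\tau^2$, we also have $\operatorname{Re}(\bar\tau R_\mu)\ge0$.

For $\lambda=\lambda^+_\mu$ and $\nu$ as in (6), it follows that

$$
\sigma+\sqrt\nu\,\lambda=\frac{(\mu-v\sqrt\nu)\,\tau+\sqrt\mu\,(\sqrt\nu-v)R_\mu}{\mu-v^2}\neq0 .\tag{14}
$$

For $\mu=1$ the same inequality gives

$$
\rho:=\frac{\lambda-\sigma}{\lambda+\sigma}=\frac{1+v}{1-v}\,\frac{R_1-\tau}{R_1+\tau},\qquad |\rho|\le\frac{1+v}{1-v}.\tag{15}
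$$

Roots can coalesce, and a mode need not be a sum of pure exponentials. The next lemma lets us avoid constructing a basis.

**Lemma.** *Let $f$ be a constant coefficient combination of the components of a mode and their derivatives. If $\Box_\mu f=0$ for some $\mu\in\{1,\mu_L,\mu_S,\mu_\chi\}$, then $\partial_sf=\lambda_\mu^+f$.*

*Proof.* All products below run over the distinct values in this set. Write the frozen system as $\partial_0(w,\partial_0w)=\mathcal A(\partial_i)(w,\partial_0w)$. By Sec. III B,
$$
\prod_{\mu'}\big(\mathcal A(k)^2-\mu'|k|^2\big)=0
$$
for real $k$, and so as a polynomial identity. Hence $\prod\Box_{\mu'}w=0$.

For a decaying solution this implies $\prod(\partial_s-\lambda^+_{\mu'})w=0$, and that relation passes to limits. Thus $\tilde f=(\partial_s-\lambda_\mu^+)f$ is annihilated both by $\partial_s-\lambda_\mu^-$ and by $\prod_{\mu'\ne\mu}(\partial_s-\lambda_{\mu'}^+)$.

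It follows that $\tilde f=0$ unless $\lambda^-_\mu=\lambda^+_{\mu'}=\lambda$ for some $\mu'\ne\mu$. In that case $\lambda$ is imaginary, while (13) for the two values gives $\sigma=0$ and $\lambda^2=\omega^2$. Then $\omega=\tau=0$, which is excluded. ∎

By (14), $\mathcal P_\mu$ and $\ell_\mu$ act on such an $f$ as multiplication by nonzero numbers. Moreover, $f$ vanishes identically if it vanishes at the boundary.

## IV. Well-posedness results

### A. Failure of the original conditions

The ten conditions of [11] apply differential operators to $\Theta$, $Z_i$, $a$, $b_i$ and $h_{AB}^{\rm TF}$. For any $\omega>0$ consider

$$
(h_{ss},h_{sy},h_{yy},h_{zz})=(-2,\,-i\sqrt2,\,1,\,1)\,\exp\Big[\frac{\omega}{\sqrt2}\big((v+i)t+x^s\big)+i\omega y\Big],\tag{16}
$$

with all other components of $w$ zero. This tensor is trace-free and divergence-free, and $\Box_1h_{ij}=0$. It therefore solves (9) with $\Theta=Z_i=0$, for all gauge parameters. It decays into the domain, and $h^{\rm TF}_{AB}$ vanishes identically. All ten homogeneous conditions hold, whatever their order.

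The growth rate is $v\omega/\sqrt2$, and $\omega$ is arbitrary. We conclude that *the frozen coefficient IBVP of [11] is ill-posed whenever $v>0$*. This is the sign of the shift outside a Schwarzschild black hole in Kerr–Schild or trumpet coordinates. At $v=0$, (16) is a surface wave and the UKL condition still fails.

The solution satisfies the constraints and has $\omega\neq0$. It does not conflict with the results of [11] on the constraint subsystem or on spherical symmetry.

### B. Constraint and gauge subsystems

Now let $w$ be a mode satisfying the homogeneous conditions (7). We descend the cascade (11), applying the Lemma at each step.

Conditions (7a) and (7b) give $\Theta=Z_i=a=0$. Then $\Box_{\mu_\chi}\phi=0$, and (7c) gives $\phi=0$.

By (9)–(11) the shift now obeys $\Box_{\mu_S}b_i=0$ and $\partial^ib_i=0$. Let $\lambda=\lambda_{\mu_S}^+$. Since $(\lambda,\omega)\ne(0,0)$ by (13), we can write $(b_s,b_y)=d\,(-i\omega,\lambda)$.

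The $z$ component of (7d) gives $b_z=0$. With (13), the $y$ component reads

$$
0=d\Big[(\sigma+\sqrt{\mu_S}\lambda)\lambda-\tfrac12\sqrt{\mu_S}\,\omega^2\Big]=d\,\frac{(\sigma+\sqrt{\mu_S}\lambda)^2}{2\sqrt{\mu_S}} .
$$

Hence $b_i=0$, by (14).

### C. Metric subsystem

Equation (9) now gives $\Gamma_i=0$. Thus $h_{ij}$ is trace-free and divergence-free, and $\Box_1h_{ij}=0$. With $\lambda=\lambda_1^+$, the general such tensor is

$$
\begin{aligned}
(h_{ss},h_{sy},h_{yy},h_{zz})&=d_+\,(-\omega^2,\,-i\omega\lambda,\,\lambda^2,\,-\sigma^2),\\
(h_{sz},h_{yz})&=d_\times(-i\omega,\,\lambda).
\end{aligned}\tag{17}
$$

Put $\ell=\sigma+\lambda\neq0$. Then
$$
2\lambda=\ell(1+\rho),\qquad 2\sigma=\ell(1-\rho),\qquad \omega^2=\ell^2\rho .
$$
Let $f_+=d_+\ell^2/4$ and $f_\times=d_\times\ell/2$. Representing $S^{\rm TF}_{AB}$ by the pair $\big(\frac12(S_{yy}-S_{zz}),S_{yz}\big)$, we find

$$
\begin{aligned}
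h_{AB}^{\rm TF}&=\big((1+\rho^2)f_+,\ (1+\rho)f_\times\big),\\
[\partial_{(A}h_{B)s}]^{\rm TF}&=\ell\,\big(\rho(1+\rho)f_+,\ \rho f_\times\big),\\
[\partial_A\partial_Bh_{ss}]^{\rm TF}&=\ell^2\,\big(2\rho^2f_+,\ 0\big).
\end{aligned}
$$

Condition (7e) becomes

$$
(\rho^2-3\rho+4)f_+=0,\qquad (\rho+4)f_\times=0 .
$$

Both roots of the quadratic have modulus 2. If $v<1/3$, then $|\rho|<2$ by (15), and so $h_{ij}=0$.

For (8), orient $z$ so that $J(S_+,S_\times)=(-S_\times,S_+)$. The condition becomes

$$
\begin{pmatrix}1-\rho/2&-\rho/2\\ \rho/2&1+\rho/2\end{pmatrix}\begin{pmatrix}f_+\\ f_\times\end{pmatrix}=0 .
$$

The determinant is 1, so $h_{ij}=0$ for every $v$ allowed by (5). In both cases the UKL condition holds.

### D. The nonlinear problem

Write the BCs in terms of $U$, and eliminate normal derivatives with (12). This is possible because the boundary is noncharacteristic. The result is a tangential operator of order $L$, quasilinear if $L\ge1$. Its principal symbol acts on the modes $(0,dw)$ as computed above.

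The appendix also requires one algebraic condition on $U$ that satisfies the UKL condition. It need not preserve the constraints. Take the $\Theta$ condition and (7b)–(7d) with $L=0$, and prescribe the five components of the three dimensional trace-free part of $\ell_1\gamma_{ij}$. The argument of Sec. IV B gives $\Theta=a=\phi=b_i=0$ without using $Z_i$. Then $h_{ij}$ is trace-free with $\Box_1h_{ij}=0$, and the Lemma gives $h_{ij}=0$.

Thus (A3) holds, and the Proposition of the appendix applies to (12).

It remains to propagate the constraints. Suppose that $\Theta,Z_i,H,M_i$ vanish initially and that $g_\Theta=g_i=0$. By (1), $\mathcal C=\partial_t\mathcal C=0$ at $t=0$.

- For $L=0$, $\mathcal C$ solves the wave system (2) with homogeneous Dirichlet conditions on a timelike boundary. It vanishes by the usual energy estimate.
- For $L\ge1$, reduce (2) to first order as in Sec. III C. By (14), both $\mathcal P_1\mathcal C\ \hat=\ 0$ and the algebraic condition $\ell_1\mathcal C\ \hat=\ 0$ satisfy the UKL condition. The linear estimate (22), with $L-1$ in place of $L$, gives $\mathcal C=0$.

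Equation (1) then gives $H=M_i=0$.

We call boundary data *compatible* if their Taylor series at $t=0$ is the one determined by the initial data and the evolution equations. By Borel's lemma such data exist for any initial data. If the constraints hold initially, (2) shows that $g_\Theta=g_i=0$ is compatible. We have proved the following.

**Theorem.** *Let $L\ge0$. Take smooth initial data for (1) and (3) that satisfy (H), (5) and (6), but not necessarily the constraints. Impose (7a)–(7d), together with either (7e), if initially $v<1/3$, or (8), if $L\geq1$. For smooth compatible boundary data there is a $T>0$ such that:*

1. *The nonlinear IBVP has a unique smooth solution on $[0,T]\times\Sigma$.*
2. *All nearby compatible data have solutions on the same interval, and these depend continuously on the data in $C^\infty$. Two such solutions with equal initial data satisfy*
$$
\|u-\tilde u\|_{H^{L+1}(\mathcal M)}+\|\partial(u-\tilde u)\|_{H^L(\mathcal T)}\le C\,\|g-\tilde g\|_{L^2(\mathcal T)} .
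$$
3. *If $\Theta,Z_i,H,M_i$ vanish initially and $g_\Theta=g_i=0$, the solution satisfies the vacuum Einstein equations.*

## V. Absorption properties

We return to frozen coefficients and homogeneous boundary data.

*Normal incidence.* Take $L\geq1$ and the standard choice of $\mathcal P_\mu$. An outgoing plane wave has $P+\sqrt\mu\,Q=0$ for all ten pairs of Sec. III B, with $e=s$. Since $Z_s=\Pi+\frac12h_{AA}'$, the operator $\ell_1$ annihilates $\Theta$ and $Z_i$. Since $\Pi=-\Theta$, the bracket in (7c) equals $P+\sqrt{\mu_\chi}Q$ for the last pair, and so vanishes. The other conditions hold directly. Every outgoing wave, whether physical, gauge or constraint violating, therefore leaves without reflection.

*Gravitational waves.* Take $v=0$, the standard choice of $\mathcal P_1$, and condition (7e). A wave (17) incident at angle $\vartheta$ has $\lambda=-\sigma\cos\vartheta$. It reflects into a wave of the same polarization with $\lambda=\sigma\cos\vartheta$. The amplitude ratios are

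$$
|\mathcal R_+|=\tan^{2L+2}\frac\vartheta2\;\frac{4-3\cos\vartheta+\cos^2\vartheta}{4+3\cos\vartheta+\cos^2\vartheta},\qquad
|\mathcal R_\times|=\tan^{2L+2}\frac\vartheta2\;\frac{|3-5\cos\vartheta|}{3+5\cos\vartheta}.
$$

Neither exceeds the value $\tan^{2L+2}(\vartheta/2)$ for the scalar Sommerfeld condition of the same order.

*All fields.* Oblique gauge or constraint violating waves can reflect into other sectors. For $v=0$ we may use $\mathcal P=(\ell_1\ell_{\mu_L}\ell_{\mu_S}\ell_{\mu_\chi})^n$ in all of (7). On an outgoing wave of speed $\sqrt\mu$ we have $\ell_\mu=(1-\cos\vartheta)\partial_0$, so the residual in the BCs is $O(\vartheta^{2n})$. By the UKL condition, so is the whole reflected field at the boundary.

## VI. Conclusion

We have obtained a well-posed, constraint preserving nonlinear IBVP for Z4c in the moving puncture gauge, on a fixed coordinate domain and with BCs of any order. The proof rests on treating the conformal factor before the shift, which restores a cascade for the whole gauge family. The solution (16) shows that Sommerfeld operators acting on $\gamma_{AB}^{\rm TF}$ alone do not suffice. This is consistent with the remark in [11] that preliminary three dimensional evolutions needed tangential terms.

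The theorem is local in time and concerns smooth vacuum data and smooth boundaries. It does not cover the punctures themselves, or points where the Cauchy problem loses strong hyperbolicity, such as exactly flat data with $\mu_0=3/4$. Edges, corners and the stability of discretizations remain to be studied. We have made no numerical tests.

## Appendix: Quasilinear problems with high order boundary conditions

Consider

$$
\partial_tU+A^i(x,U)\partial_iU=F(x,U),\qquad \mathcal B(U)\ \hat=\ g .\tag{18}
$$

Here $\mathcal B$ is a smooth tangential operator of order $L$, quasilinear if $L\ge1$, with values in a vector bundle over $\partial\Sigma$. Write $\zeta=(\tau,\omega_A)$, and let $\mathbb E(\zeta)$ be the space of boundary values of modes. Near the graph of the initial data $U_0$ we assume:

- **(A1)** For $k\ne0$, $A^ik_i$ locally has real eigenvalues and a basis of eigenvectors, both smooth in $(x,U)$ and analytic in $k$.
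- **(A2)** The boundary is noncharacteristic.
- **(A3)** The principal symbol $B(\zeta)$ of the linearization of $\mathcal B$ is bijective on $\mathbb E(\zeta)$ for $|\zeta|=1$, $\operatorname{Re}\tau\ge0$. The same holds for some smooth matrix $B_0(x,U)$ independent of $\zeta$.

**Proposition.** *For smooth compatible data, (18) has a unique smooth solution for a short time. The time is locally uniform in the data, and the solution depends continuously on them in $C^\infty$. The difference of two nearby solutions with the same initial data obeys (22), with $BV=g-\tilde g$.*

The proof uses standard techniques [20,21]. We give it because the boundary operator is differential and the multiplicities vary.

### 1. Results quoted from the linear theory

We work on $\mathbb R\times\Sigma$ with a weight $\kappa\ge1$. Let

$$
\|V\|_k=\sum_{|I|\le k}\kappa^{k-|I|}\|e^{-\kappa t}\partial^IV\|_{L^2},
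$$

and let $|\cdot|_k$, $k\in\mathbb Z$, be the corresponding boundary norms. Let $\mathcal D=\partial_t+A^i(x,U)\partial_i+E$, with $U$ a given smooth function, and let $B$ be a linear tangential operator of order $L$. All coefficients have bounded derivatives, and the principal ones are independent of $t$ for large $|t|$. Under (A1) and (A2) we use two results.

**(K)** *The space $\mathbb E$ extends to $\operatorname{Re}\tau=0$, continuously in $(x,U,\zeta)$. If $B$ is differential or pseudo-differential and satisfies the UKL condition, then for $\kappa\ge\kappa_0$*

$$
\kappa^{1/2}\|V\|_0+|V|_0\le C\big(\kappa^{-1/2}\|\mathcal DV\|_0+|BV|_{-L}\big).\tag{19}
$$

*The constants are locally uniform and involve only finitely many derivatives of the coefficients.*

Hypothesis (A1) is the geometric regularity of Métivier and Zumbrun, which implies the block structure condition [17, Sec. 3.2]. Block structure gives the continuity of $\mathbb E$ and the Kreiss symmetrizer [18,20,21]. The symmetrizer is built locally in frequency, so the order zero symbol $|\zeta|^{-L}B(\zeta)$ is allowed. In the interior, (A1) gives a smooth symmetrizer directly. By Friedrichs' lemma, (19) holds whenever $V$, $\mathcal DV$ and the trace of $V$ lie in the weighted $L^2$ spaces.

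**(E)** *If $B_0$ is algebraic and satisfies the UKL condition, then for each $k\geq0$ and large $\kappa$, the problem $\mathcal DV=f$, $B_0V\ \hat=\ g$ with $\|f\|_k+|g|_k<\infty$ has a unique solution with $\|V\|_k+|V|_k<\infty$.*

This is the classical consequence of (19) for the problem and its adjoint, by duality and tangential regularization [20]. For variable multiplicities see [19].

### 2. Higher order estimates

Choose time independent vector fields $Y_1,\dots,Y_r$ that are tangent to the boundary, span its tangent space, and span all directions in the interior. Let $Y_0$ be multiplication by $\kappa$. For $k\ge0$ we take

$$
|V|_k=\sum_{|I|=k}|Y^IV|_0,\qquad \mathcal N_k(V)=\|V\|_k+|V|_k,
$$

where the sum runs over words of length $k$ in $Y_0,\dots,Y_r$. Then $\sum_{|I|=k}|Y^Ig|_{-L}\le C|g|_{k-L}$ for $k\geq L$, with $C$ independent of $k$.

Let $\mathcal D_W$ be a perturbation of $\mathcal D$ with coefficients $A^i(x,U+W)$ and $E(t,x,W)$. Suppose that $W$ is smooth, supported in $|t|\le1$, and small in $C^{k_0}$. Here $k_0\geq L+1$ is large enough that (19) is uniform in $W$. From now on, $C^j$ norms are taken over $|t|\le2$.

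The weighted Moser inequalities [21] give, for $|I|=k$,

$$
\|[\mathcal D_W,Y^I]V\|_0\le C_k\big(\|V\|_k+\|V\|_{C^1}\|W\|_k\big),\qquad |[B,Y^I]V|_{-L}\le C_k\kappa^{-1}|V|_k .
$$

By (A2), normal derivatives are recovered from the equation. For $k\geq1$ and large $\kappa$,

$$
\|V\|_k\le C_k\Big(\sum_{|I|=k}\|Y^IV\|_0+\|\mathcal D_WV\|_{k-1}+\|V\|_{C^1}\|W\|_{k-1}\Big).
$$

Apply (19) to each $Y^IV$, sum, and absorb the lower order terms. For $k\ge L$ and $\kappa\ge\kappa_k$ we obtain

$$
\mathcal N_k(V)\le C_*|BV|_{k-L}+C_k\kappa^{-1/2}\big(\|\mathcal D_WV\|_k+\|V\|_{C^1}\|W\|_k\big),\tag{20}
$$

with $C_*$ independent of $k$. For a fixed smooth operator we may take $W=0$.

### 3. Linear existence and causality

On the hemisphere $|\zeta|=1$, $\operatorname{Re}\tau\geq0$, hypothesis (A3) gives $B|_{\mathbb E}=S\,B_0|_{\mathbb E}$, with $S(t,x,\zeta)$ continuous and invertible. Deform $B$ linearly to $SB_0$. Then contract the argument $\zeta$ of $S$ to the pole $\zeta_0=(1,0)$. Every symbol on this path satisfies the UKL condition. That condition is open, so we may replace the path by a polygon of smooth symbols with the same endpoints.

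Quantization gives a continuous family of operators of order $L$ joining $B$ to $\Lambda^LS(\zeta_0)B_0$, where $\Lambda^L$ is invertible with principal symbol $|\zeta|^L$. Estimate (20) holds uniformly along the family, on the Banach space of $V$ with $\mathcal N_k(V)+\|\mathcal DV\|_k<\infty$. By (E) the last problem is uniquely solvable. The method of continuity shows that

$$
\mathcal DV=f,\qquad BV\ \hat=\ g\tag{21}
$$

is uniquely solvable whenever $\|f\|_k+|g|_{k-L}<\infty$.

Now take smooth data of compact support. Let $V_\kappa$ and $V_{\kappa'}$ be the solutions for two large weights $\kappa\le\kappa'\le\kappa+1$. The function $(1+e^t)^{-1}(V_{\kappa'}-V_\kappa)$ has finite norm for the weight $\kappa$. It solves the homogeneous problem with modified bounded lower order terms, so it vanishes by (19).

The solution is therefore independent of $\kappa$, and smooth. Letting $\kappa\to\infty$ in (20) shows that it vanishes for $t<t_0$ if the data do.

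Finally, suppose that $V$ is smooth on $\mathcal M$, with $\mathcal DV=0$ and $V(0)=0$. It vanishes to infinite order at $t=0$, so we extend it by zero to $t<0$. Extend $U$ and the other coefficients to all times, preserving (A1)–(A3). Let $0\le\psi_0\le1$ equal 1 for $t\le t_0<T$ and vanish near $T$.

For $t<t_0$, the function $\psi_0V$ agrees with the solution of (21) with data $(0,\psi_0BV)$. Taking $k=L$ in (20) and letting $t_0\to T$ gives

$$
\|V\|_{H^L(\mathcal M)}+\|V\|_{H^L(\mathcal T)}\le C\,\|BV\|_{L^2(\mathcal T)} .\tag{22}
$$

### 4. The nonlinear iteration

By Borel's lemma there is a smooth $U_a$ with the formal Taylor series of the solution at $t=0$. We choose it uniformly close to $U_0$, and equal to $U_0$ for $|t|\ge1$. With $U=U_a+V$, problem (18) becomes

$$
\mathcal D_VV=f_a,\qquad BV\ \hat=\ g_a-\mathcal Q(V).
$$

Here $B$ is the linearization of $\mathcal B$ at $U_a$. The remainder $\mathcal Q$ vanishes quadratically in the tangential derivatives of $V$ of order at most $L$.

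By compatibility, $f_a$ and $g_a$ vanish to infinite order at $t=0$. Extend them by zero to $t<0$, and cut them off smoothly between $T$ and $2T$. The resulting $f_T,g_T$ tend to zero in every Sobolev norm as $T\to0$.

Let $0\le\psi(t)\le1$ be supported in $|t|\le1$ and equal to 1 for $|t|\le\frac12$. Starting from $V^0=0$, solve

$$
\mathcal D_{\psi V^n}V^{n+1}=f_T,\qquad BV^{n+1}\ \hat=\ g_T-\mathcal Q(\psi V^n).
$$

By part 3 the iterates are smooth and vanish for $t<0$.

*Convergence.* Fix $m\ge k_0+4$ and a large $\kappa$. If $\mathcal N_m(V^n)\le\delta$ with $\delta$ small, then (20) and Sobolev embedding give

$$
\mathcal N_m(V^{n+1})\le C\big(\|f_T\|_m+|g_T|_{m-L}+\delta^2+\delta\,\mathcal N_m(V^{n+1})\big).
$$

Choosing first $\delta$ and then $T$ small, we obtain $\mathcal N_m(V^n)\le\delta$ for all $n$. Applied to differences at order $m-1$, the same estimate gives

$$
\mathcal N_{m-1}(V^{n+1}-V^n)\le C\delta\,\mathcal N_{m-1}(V^n-V^{n-1}).
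$$

For small $\delta$ the iterates converge, and the limit solves (18) on $[0,T]$.

*Smoothness.* Apply $Y^I$ to $\mathcal Q$. The coefficient of the highest derivative is a first derivative of $\mathcal Q$, which is $O(\|V^n\|_{C^L})$. The remaining terms are bounded by $C_k|V^n|_{k-1}$, by the Moser inequalities and the $C^{L+1}$ bound. Hence

$$
|\mathcal Q(\psi V^n)|_{k-L}\le\big(C\|V^n\|_{C^L}+C_k\kappa^{-1}\big)|V^n|_k ,
$$

with $C$ independent of $k$. We may assume that $\delta$ was chosen so that $C_*C\|V^n\|_{C^L}\le\frac14$. For each $k$, and $\kappa$ large depending on $k$, estimate (20) gives

$$
\mathcal N_k(V^{n+1})\le\tfrac12\,\mathcal N_k(V^n)+C_k' .
$$

The iterates are bounded in every $H^k(\mathcal M)$, so the limit is smooth on $[0,T]$.

*Uniqueness and the estimate.* The difference $V=U-\tilde U$ of two solutions satisfies a linear equation $\mathcal DV=0$. It also satisfies $BV\ \hat=\ g-\tilde g$, where
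$$
B=\int_0^1\mathcal B'(\tilde U+\theta V)\,d\theta .
$$
This operator obeys the UKL condition as long as $V$ is uniformly small. For equal initial data we therefore have (22). If also $g=\tilde g$, then $V$ vanishes as long as it is small, and hence throughout $[0,T]$.

*Continuous dependence.* Consider a sequence of compatible data converging in $C^\infty$. By the open mapping theorem, applied to the Taylor series map, the functions $U_a$ can be chosen to converge in $C^\infty$. All constants above, and the time $T$, are then uniform along a tail of the sequence. The difference estimate gives convergence of the solutions in $H^{m-1}(\mathcal M)$. Interpolation with the uniform $H^k$ bounds gives convergence in $C^\infty$. ∎
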